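\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MSf}{\ensuremath{\mathrm{MS}_{\mathit{fin}}}}
\newcommand{\fr}{\mathit{fr}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\mk}{\mathit{mk}}
\newcommand{\val}{\mathit{val}}
\newcommand{\qt}{\mathit{qt}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\st}{\boldsymbol{t}}
\newcommand{\sfo}{\boldsymbol{f}}
\newcommand{\dn}{\mathord{\downarrow}}

\title[Regular generalized trees]{Regularity and definability of generalized trees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Join-tree, quasi-tree, arrangement, regular term, monadic second-order logic}

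\begin{document}

\begin{abstract}
Courcelle proved that a countable \emph{join-tree}, \emph{ordered join-tree} or \emph{quasi-tree} is denoted by a regular term exactly when it is the unique countable model of a monadic second-order sentence, a finiteness predicate being allowed. We give a short proof. Every case follows from one theorem about ordinary trees whose sons are grouped into chains. The results of Heilbrunner and Thomas on linear orders, which the original proof takes as given, are replaced by a direct argument. Rabin's theorem is the only substantial result used without proof.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{join-tree} resembles a rooted tree, except that the ancestors of a node may form any countable chain, even a dense one. In an \emph{ordered join-tree}, the branches that meet at a node are ordered from left to right. A \emph{quasi-tree} is what remains of a join-tree when one remembers only which nodes lie between which. Quasi-trees were introduced to extend rank-width to countable graphs \cite{Cou14}.

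Courcelle \cite{Cou17} showed that three kinds of finite description specify the same generalized trees: regular terms, regular description schemes, and monadic second-order (MS) sentences having a single countable model. His proof treats binary join-trees and is then adapted to the other classes. It sets up three algebras, axiomatizes the partitions of a tree into lines, constructs the unfoldings of schemes, and rebuilds linear orders from betweenness axioms. It also assumes the case of labelled linear orders, or \emph{arrangements}. That case is a theorem of Thomas \cite{Tho86}, which depends on Heilbrunner's algorithm for converting equation systems into regular expressions \cite{Hei}; see also \cite{LM}. A later extension to trees without joins \cite{Cou22} follows the same plan. Blumensath \cite{Blu} axiomatizes all tree-interpretable structures, but in a stronger logic.

Our aim is to prove all of Courcelle's equivalences at once, the case of arrangements included. We take the partition into lines as the primary object and call it a \emph{frame}. A frame is an ordinary tree, so it can be described level by level. A generalized tree is definable from its frame, and the frame can be read back from the tree with the help of at most three sets. The defining sentence then only has to guess these sets, decode them, and check the result. This makes the algebras, the axioms for partitions, the unfoldings and the analysis of betweenness axioms unnecessary. For arrangements, two equations between the prefixes, middles and suffixes of frontiers take the place of the algorithm.

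Several ingredients are borrowed. Lines, their coding by the parity of depth, schemes and the use of Rabin's theorem come from \cite{Cou17}. The decomposition in Proposition~\ref{P:arr} is in substance Heilbrunner's, and Lemma~\ref{L:closure} is the idea behind Thomas's proof. Lemma~\ref{L:transfer} is a form of the folklore principle that bi-interpretations preserve axiomatizability; one instance of it occurs in the proof of \cite[Proposition~5.6]{Cou17}. What we contribute is the shorter route through these ideas. No lemma of \cite{Cou17}, \cite{Hei} or \cite{Tho86} is assumed.

Section~1 fixes the terminology and Section~2 deals with arrangements. Section~3 proves the theorem on frames. It is applied to join-trees in Section~4 and to quasi-trees in Section~5.

\section{Terms, arrangements and logic}

Logical structures are relational and \emph{countable}, that is, finite (possibly empty) or countably infinite.

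\subsection{Terms and arrangements}

Terms may be infinite, and their symbols have arity at most~2. Positions are words over $\{1,2\}$. The root $\varepsilon$ is at the top, the sons of $u$ are $u1$ and $u2$, and $u$ counts as being below itself. The subterm of $t$ at $u$ is $t/u$. A term is \emph{regular} if it has finitely many distinct subterms. As a logical structure, a term is its set of positions, with the ancestor relation and with predicates for first sons, second sons and the occurrences of each symbol.

An \emph{arrangement} over $A$ is a countable linear order labelled by letters of $A$. Let $t$ be a term over $\{\bullet,\Omega\}\cup A$, where $\bullet$ is binary and the other symbols are nullary. Its \emph{frontier} $\fr(t)$ consists of the occurrences of letters, read from left to right. An arrangement over a finite alphabet is \emph{regular} if it is isomorphic to the frontier of a regular term.

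Every arrangement is a frontier \cite{Cou78}. Indeed, enumerate its elements and write it as $v\bullet(a\bullet w)$, where $a$ is the element enumerated first. Treat $v$ and $w$ in the same way, writing $\Omega$ for the empty arrangement. The $n$-th element becomes a leaf within $n$ rounds.

\subsection{Definability and interpretations}

MS logic quantifies over elements and sets of elements. The logic \MSf{} has in addition a predicate saying that a set is finite. A structure is \emph{MS-definable}, or \emph{\MSf-definable}, if up to isomorphism it is the only countable model of a sentence of that logic. A linearly ordered set is finite if and only if each of its nonempty subsets has a least and a greatest element. So the two logics are equivalent on arrangements, and also on terms, whose lexicographic order is definable.

An \emph{interpretation} $\alpha$ is a list of MS formulas that define, inside a structure $T$, the domain and the relations of a structure $\alpha(T)$. Substituting these formulas translates every sentence about $\alpha(T)$ into a sentence of the same logic about $T$. This also works for an interpretation $\beta(T,\overline X)$ that depends on a tuple of sets $\overline X$. For instance, if $w$ is an MS-definable arrangement, an MS formula can say that a given set, with a definable order and a labelling given by sets, is isomorphic to~$w$.

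\begin{lem}[Transfer]\label{L:transfer}
Let $S$ and $T$ have the same domain. Suppose that $S=\alpha(T)$ and $T=\beta(S,\overline X)$ for interpretations $\alpha,\beta$ and some sets $\overline X$. If $T$ is MS-definable or \MSf-definable, then $S$ is definable in the same logic.
\end{lem}

\begin{proof}
Let $\varphi$ define $T$. A sentence can say of a structure $S'$ that, for some sets $\overline Y$, the structure $T'=\beta(S',\overline Y)$ satisfies $\varphi$ and $\alpha(T')=S'$. This sentence holds in $S$. In any countable model $S'$ we have $T'\simeq T$, whence $S'\simeq\alpha(T)=S$.
\end{proof}

We use Rabin's theorem in the following standard form.

\begin{thm}[\cite{Rab69,Rab72}; see \cite{Tho90}]\label{T:rabin}
An MS sentence that holds in some term over a given finite signature holds in a regular term over that signature. It is decidable whether such a term exists.
\end{thm}

\section{Regular arrangements}

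In this section alphabets are finite, and \emph{definable} means MS-definable.

\begin{defi}[Operations on arrangements]
The \emph{product} $vw$ is concatenation, and the \emph{powers} of $w$ are $w^{\omega}=ww\cdots$ and $w^{-\omega}=\cdots ww$. A nonempty arrangement over $\{1,\dots,n\}$ is \emph{dense} if every letter occurs before each element, after each element, and between any two elements. By Cantor's back-and-forth argument there is just one such arrangement up to isomorphism (see \cite{Ros}). Replacing each of its letters $i$ by a copy of $w_i$ gives the \emph{shuffle} of $w_1,\dots,w_n$.
\end{defi}

\begin{lem}\label{L:closure}
Products, powers and shuffles of definable arrangements are definable.
\end{lem}

\begin{proof}
The empty arrangement is definable, and empty arguments can be dropped. In the remaining cases the result is obtained from a \emph{pattern} $p$ by replacing each letter $i$ with a nonempty definable arrangement $w_i$. The pattern is $12$, or $1212\cdots$, or $\cdots1212$, or the dense arrangement on $n\geq2$ letters; we repeat an argument when necessary. Each pattern is definable, using finiteness for the powers and uniqueness for the shuffle.

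Colour each copy of $w_i$ with $i$. Every interval of $p$ with at least two elements contains two different letters, so these copies are exactly the maximal monochromatic intervals. The required sentence says that the structure is an arrangement with a colouring such that
\begin{itemize}
\item each maximal monochromatic interval of colour $i$ is isomorphic to $w_i$;
\item some set that meets each of these intervals exactly once is, with its order and colours, isomorphic to $p$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{P:arr}
Every regular arrangement is definable.
\end{prop}

\begin{proof}
We prove that $\fr(t)$ is definable by induction on the number of subterms of the regular term $t$. The case of a nullary symbol is clear. Let $R$ be the set of positions $u$ such that $t$ is a subterm of $t/u$. It contains the root and is closed under taking ancestors. If $u\notin R$, then $t/u$ has fewer subterms than $t$, so $\fr(t/u)$ is definable.

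If neither son of the root is in $R$, then $\fr(t)$ is a product of two definable arrangements. Assume therefore that $t$ is a proper subterm of itself. Then every $u\in R$ has a son in $R$. If both sons are in $R$, call $u$ a \emph{fork}; otherwise call the son outside $R$ an \emph{exit}. Every leaf lies below exactly one exit.

For $u\in R$, consider the leftmost and the rightmost infinite branch that start at $u$ and stay in $R$. They cut the frontier into three intervals,
\[
\fr(t/u)=P(u)\,M(u)\,S(u),
\]
where $P(u)$ lies to the left of both branches and $S(u)$ to the right of both. Up to isomorphism, these intervals depend only on $t/u$.

Along the leftmost branch each subterm determines the next, so the sequence of subterms is ultimately periodic. Now $P(u)$ is the product, from the top down, of the frontiers at the exits on the left of this branch. Hence $P(u)\simeq vw^{\omega}$, where $v$ and $w$ are finite products of definable arrangements. By Lemma~\ref{L:closure}, $P(u)$ is definable. Symmetrically, so is $S(u)$.

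It remains to treat $M(\varepsilon)$. For a fork $z$, let $K(z):=S(z1)P(z2)$, which is definable. As ordered sets of leaves,
\begin{align*}
M(z)&=M(z1)\,K(z)\,M(z2) &&\text{if $z$ is a fork,}\\
M(u)&=M(u') &&\text{if $u'$ is the only son of $u$ in $R$.}
\end{align*}
Follow the path from the root to a leaf of $M(\varepsilon)$. By these equations, the leaf stays in $M(u)$, for the current position $u\in R$, until it falls into some $K(z)$. This must happen, since the path is finite. Thus $M(\varepsilon)$ is the concatenation of all the $K(z)$, with the forks in \emph{inorder}: $z$ follows the forks below $z1$ and precedes those below $z2$.

If there is no fork, then $M(\varepsilon)$ is empty. Otherwise label each fork $z$ with $t/z$. There are finitely many labels. Below any position of $R$ there is a copy of $t$, hence a fork with each label. So every label occurs before and after any fork. It also occurs between any two forks, $z$ preceding $z'$: look below $z'1$ if $z'$ is below $z2$, and below $z2$ otherwise. The labelled forks therefore form a dense arrangement. Since the label of $z$ determines $K(z)$ up to isomorphism, $M(\varepsilon)$ is a shuffle of definable arrangements. Lemma~\ref{L:closure} concludes the proof.
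\end{proof}

\begin{exa}
Let $t=(a\bullet t)\bullet(t\bullet b)$. The forks are the positions with subterm $t$. We get $P(\varepsilon)\simeq a^{\omega}$ and $S(\varepsilon)\simeq b^{-\omega}$, and $M(\varepsilon)$ consists of copies of $b^{-\omega}a^{\omega}$ ordered like the rationals.
\end{exa}

\section{Frames}

\subsection{Frames and terms}

\begin{defi}[Frames]\label{D:frame}\leavevmode
\begin{enumerate}
\item[(a)] A \emph{frame} is a countable set of \emph{nodes}, partitioned into nonempty linearly ordered sets called \emph{lines}. We write $\preceq$ for the union of their orders. Unless the frame is empty, one line is the \emph{axis}. Every other line $U$ is assigned a node, its \emph{top}, which we denote by $\tp(x)$ for any $x\in U$. For each node $x$, the sequence $x,\tp(x),\tp^2(x),\dots$ must reach the axis. The number of steps it takes is the \emph{depth} of $x$. The set of lines with top $x$ is $\U^x$.

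\item[(b)] We consider three \emph{kinds} of frames. A \emph{plain} frame is as in~(a). In a \emph{binary} frame, each $\U^x$ has at most one element. In an \emph{ordered} frame, each $\U^x$ is linearly ordered and is split into an initial segment $\U^x_-$ of \emph{left} lines and a final segment $\U^x_+$ of \emph{right} lines.

\item[(c)] As a structure, a frame is its set of nodes with $\preceq$ and the graph of $\tp$. An ordered frame also has the set of nodes on left lines, and the relation ``the line of $x$ precedes the line of $y$ in some $\U^z$''.
\end{enumerate}
\end{defi}

The frames of each kind are the countable models of an MS sentence. The only condition that is not first-order is the finiteness of depths. It says that a set contains all nodes if it includes the axis and contains $x$ whenever it contains $\tp(x)$.

\begin{defi}[The frame of a term]\label{D:term}
Each kind has a signature, which up to renaming is that of \cite{Cou17}. All three contain $\bullet:\st\times\st\to\st$ and a constant $\Omega$ of sort $\st$, together with
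\[
\ext:\st\to\st\ \text{ (binary)},\qquad
\ext:\sfo\to\st\ \text{ (plain)},\qquad
\ext:\sfo\times\sfo\to\st\ \text{ (ordered)}.
\]
The last two also contain $\mk:\st\to\sfo$, $\otimes:\sfo\times\sfo\to\sfo$ and a constant $\Omega_{\sfo}$ of sort $\sfo$.

Let $t$ be a term of sort $\st$. A \emph{head} is a position of sort $\st$ that is not a son of an occurrence of $\bullet$. The frame $\Phi(t)$ is defined as follows.
\begin{itemize}
\item Its nodes are the occurrences of $\ext$.
\item Nodes with the same nearest head, at or above them, form a line, ordered from left to right. The axis is the line whose head is the root.
\item The node $\tp(x)$ is the nearest occurrence of $\ext$ strictly above $x$.
\item In the ordered case, $\U^x_-$ and $\U^x_+$ consist of the lines of $\U^x$ below $x1$ and below $x2$ respectively, ordered from left to right.
\end{itemize}
All these conditions are MS-expressible in $t$, so $\Phi$ is an interpretation.
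\end{defi}

\begin{lem}\label{L:onto}
Every frame is isomorphic to $\Phi(t)$ for some term $t$ of its kind.
\end{lem}

\begin{proof}
For each line $U$, choose a term $t_U$ with frontier $U$, whose letters are nodes. For each node $x$, choose a term $s_x$ with frontier $\U^x$, written with $\otimes$ and $\Omega_{\sfo}$, whose letters are lines; in the plain case we order $\U^x$ arbitrarily. Start from the term of the axis, or from $\Omega$ if the frame is empty. Repeatedly replace each letter $x$ by $\ext(s_x)$ and each letter $U$ by $\mk(t_U)$. Depths are finite, so every node is reached, and the limit is the required term.

In the ordered case, use two terms for $x$, with frontiers $\U^x_-$ and $\U^x_+$. In the binary case, replace $x$ by $\ext(t_U)$ if $\U^x=\{U\}$, and by $\ext(\Omega)$ if $\U^x$ is empty.
\end{proof}

\subsection{Schemes and definability}

\begin{defi}[Regular schemes]\label{D:scheme}
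A \emph{regular scheme} consists of two finite sets $Q$ and $D$, regular arrangements $w_{Ax}$ and $w_d$ ($d\in D$) over $Q$, and the following data for each $q\in Q$:
\begin{itemize}
\item in the plain and binary cases, a multiset $m_q$ over $D$ with multiplicities in $\mathbb{N}\cup\{\omega\}$, of size at most one in the binary case;
\item in the ordered case, regular arrangements $w_q^-$ and $w_q^+$ over $D$.
\end{itemize}
It \emph{describes} a frame if the nodes can be labelled in $Q$, and the lines other than the axis in $D$, so that:
\begin{enumerate}
\item[(i)] the axis is isomorphic to $w_{Ax}$, and each line with label $d$ is isomorphic to $w_d$;
\item[(ii)] if $x$ has label $q$, then the labels of $\U^x$ form the multiset $m_q$ or, in the ordered case, $\U^x_-\simeq w_q^-$ and $\U^x_+\simeq w_q^+$.
\end{enumerate}
\end{defi}

These are the schemes of \cite{Cou17}. In the binary case that paper omits $D$ and attaches to $q$ the arrangement $w_d$ if $m_q=\{d\}$, or the empty arrangement if $m_q$ is empty.

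\begin{defi}[Reversible interpretations]
An interpretation $\alpha$ is \emph{reversible} on a kind of frames if it keeps the domain and there is an interpretation $\beta$ with the following property: each frame $\Psi$ of that kind equals $\beta(\alpha(\Psi),\overline X)$ for some sets $\overline X$.
\end{defi}

\begin{thm}\label{T:main}
Fix a kind of frames and an interpretation $\alpha$ reversible on it. For a structure $S$ that is the image under $\alpha$ of some frame of this kind, three conditions are equivalent:
\begin{enumerate}
\item $S\simeq\alpha(\Phi(t))$ for a regular term $t$;
\item $S\simeq\alpha(\Psi)$ for a frame $\Psi$ described by a regular scheme;
\item $S$ is \MSf-definable.
\end{enumerate}
For the binary and ordered kinds, they are also equivalent to MS-definability.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Label each node of $\Phi(t)$ with the subterm at that node, and each line with the subterm at its head. This gives finite sets of labels $Q$ and $D$.

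For a head $u$, cut $t/u$ at its topmost occurrences of $\ext$, and regard the subterms there as letters of $Q$. The resulting term depends only on $t/u$. It is regular, because each of its subterms is obtained by cutting a subterm of $t$. Its frontier is the labelled line with head $u$, if there is one. This defines $w_{Ax}$ and the $w_d$.

Likewise, cut an argument of a node $x$ at its topmost occurrences of $\mk$. Replace each $\mk(s)$ by the letter $s$ if $s$ contains $\ext$, and by $\Omega_{\sfo}$ otherwise. We get a regular term that depends only on $t/x$, whose frontier lists the labels of the lines of $\U^x$ in that argument. This defines $w_q^-$ and $w_q^+$ or, forgetting the order, $m_q$. In the binary case, $m_q$ is read directly from the argument of $\ext$.

\smallskip
(2)$\Rightarrow$(3). Any two frames described by the same scheme are isomorphic. Indeed, match their axes by (i). Whenever two nodes $x,x'$ with the same label have been matched, match $\U^x$ with $\U^{x'}$ by (ii), and then the nodes of corresponding lines by (i). Labels are preserved at each step, and all nodes are reached because depths are finite.

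Being a frame described by the given scheme is expressible by a sentence. It quantifies over the two labellings, the label of a line being written on all its nodes. Condition (i) is expressible by Proposition~\ref{P:arr}. For (ii), choose a set of representatives of the lines in $\U^x$. Then count its elements of each label or, in the ordered case, apply Proposition~\ref{P:arr} to its left and right parts. The finiteness predicate is needed only for infinite multiplicities, hence only for the plain kind. So $\Psi$ is definable in the stated logic, and by Lemma~\ref{L:transfer} so is $S$.

\smallskip
(3)$\Rightarrow$(1). Let $\varphi$ define $S$. The property ``$t$ is a well-sorted term of sort $\st$ and $\alpha(\Phi(t))\models\varphi$'' is expressible in \MSf, hence in MS logic since $t$ is a term. Some term has this property by Lemma~\ref{L:onto}, so some regular term $t$ has it by Theorem~\ref{T:rabin}. As $\varphi$ has only one countable model, $\alpha(\Phi(t))\simeq S$.
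\end{proof}

\begin{cor}\label{C:iso}
For fixed $\alpha$, isomorphism is decidable for the structures that satisfy these conditions, whether they are given by regular terms, regular schemes or defining sentences.
\end{cor}

\begin{proof}
The passage from terms to schemes and from schemes to sentences is effective. In particular, a multiplicity in $m_q$ is a number of paths in the finite graph of subterms. The structures defined by $\varphi$ and $\varphi'$ are isomorphic if and only if $\alpha(\Phi(t))\models\varphi\wedge\varphi'$ for some term $t$. This is decidable by Theorem~\ref{T:rabin}.
\end{proof}

\section{Join-trees and ordered join-trees}

\begin{defi}[Join-trees]\leavevmode
\begin{enumerate}
\item[(a)] A \emph{join-tree} is a countable partial order in which the upper bounds of each node form a chain and any two nodes $x,y$ have a least upper bound $x\sqcup y$. A greatest node is a \emph{root} and a minimal node is a \emph{leaf}. We write $\dn X$ for the downward closure of a set $X$.

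\item[(b)] The \emph{directions} at $x$ are the classes of $\{y\mid y<x\}$ under the equivalence $y\sqcup z<x$. A join-tree is \emph{binary} if there are at most two directions at each node.

\item[(c)] An \emph{ordered join-tree} has a linear order on the directions at each node. It is represented by $\leq$ and a linear order $\sqsubseteq$. Here $x\sqsubseteq y$ means that $x\leq y$, or that $x,y$ are incomparable and the direction of $x$ at $x\sqcup y$ precedes that of $y$.
\end{enumerate}
\end{defi}

\begin{defi}[The value of a frame]\label{D:val}
The \emph{value} $\val(\Psi)$ of a frame $\Psi$ is its set of nodes, ordered by
\begin{equation}\label{E:order}
x\leq y\quad\Longleftrightarrow\quad \tp^i(x)\preceq y\ \text{ for some } i\geq0.
\end{equation}
The upper bounds of $x$ thus form a chain: the part of its line from $x$ on, then the part of the next line from $\tp(x)$ on, and so forth. The sequences $(\tp^i(x))_i$ and $(\tp^j(y))_j$ have a first line in common, and $x\sqcup y$ is the larger of their two nodes on that line. So $\val(\Psi)$ is a join-tree.

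The directions at $x$ are the sets $\dn U$ for $U\in\U^x$ and, unless $x$ is least on its line, the \emph{central} direction $\dn\{y\mid y\prec x\}$. In particular, a binary frame has a binary value. For an ordered frame, we order the directions by taking first the left lines in their order, then the central direction, then the right lines in their order. In all cases $\val$ is an interpretation, since transitive closures are MS-expressible.

A join-tree of one of the three kinds is \emph{regular} if it is isomorphic to $\val(\Phi(t))$ for a regular term $t$ of that kind. It is \emph{described} by a scheme if it is the value of a frame described by that scheme.
\end{defi}

\begin{rem}
These notions agree with those of \cite{Cou17}. The tree $\val(\Phi(t))$ is the one specified in Definitions 3.15, 3.28 and 4.9 there. A \emph{structuring} in that paper is a partition of a join-tree into convex chains, one upward closed and each of the others having a least strict upper bound as its top, with finite depths. The lines of a frame form a structuring of its value. Conversely, if $x$ lies in a convex chain $U$, then every $y>x$ outside $U$ is above all of $U$. Hence a structuring satisfies \eqref{E:order}, and is a frame whose value is the given tree.
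\end{rem}

\begin{lem}\label{L:join}
Every join-tree is the value of a plain frame. The same holds for binary join-trees and binary frames, and for ordered join-trees and ordered frames. Moreover, $\val$ is reversible on each kind.
\end{lem}

\begin{proof}
Enumerate the nodes of a nonempty join-tree. Take as axis a maximal chain $A$ through the first node; it is upward closed. A node $x\notin A$ is incomparable with some $a\in A$. Then $p:=x\sqcup a$ is in $A$, and the direction of $x$ at $p$ misses $A$, because the nodes of $A$ strictly below $p$ lie in the direction of $a$. So the complement of $A$ is partitioned into directions $C$ at nodes $p\in A$.

Each such $C$ is a downward closed join-tree, and the upper bounds outside $C$ of any of its nodes are the nodes $\geq p$. Repeat the construction in each $C$, giving the chain chosen there the top $p$. The $n$-th node is placed on a line within $n$ rounds. We obtain a frame, and \eqref{E:order} follows by induction on the depth of $x$.

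By maximality of the chains, a node $p$ either is a leaf or has a central direction. Its other directions correspond to the lines of $\U^p$. So the frame is binary if the tree is binary. If the tree is ordered, the order of the directions at $p$ orders $\U^p$, and the central direction splits it into left and right lines.

For reversibility, take any frame and let $X$ be its set of nodes of even depth. By \eqref{E:order}, $x\preceq y$ holds if and only if $x\leq y$ and the interval $[x,y]$ is contained in $X$ or disjoint from $X$. Also, $\tp(x)$ is the least $y>x$ such that exactly one of $x,y$ is in $X$. In the ordered case, lines with a common top are compared by $\sqsubseteq$, and we take the set of nodes on left lines as a second parameter.
\end{proof}

\begin{thm}[{\cite[Theorems 3.21, 3.30 and 4.11]{Cou17}}]\label{T:join}
For a join-tree $J$, three conditions are equivalent:
\begin{enumerate}
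\item $J$ is regular;
\item some regular scheme describes $J$;
\item $J$ is \MSf-definable.
\end{enumerate}
The same holds for binary join-trees and for ordered join-trees, with terms and schemes of their kind and with MS-definability in~(3). In all three cases, isomorphism of regular trees is decidable.
\end{thm}

\begin{proof}
By Lemma~\ref{L:join}, Theorem~\ref{T:main} and Corollary~\ref{C:iso} apply with $\alpha=\val$.
\end{proof}

\section{Quasi-trees}

\begin{defi}[Quasi-trees]\leavevmode
\begin{enumerate}
\item[(a)] The \emph{path} between nodes $x$ and $z$ of a join-tree $J$ is $\langle x,z\rangle:=[x,x\sqcup z]\cup[z,x\sqcup z]$. The structure $\qt(J)$ has the same nodes and one ternary relation, $y\in\langle x,z\rangle-\{x,z\}$. A \emph{quasi-tree} is a structure $\qt(J)$ with at least three nodes.\footnote{In \cite{Cou14,Cou17} quasi-trees are introduced by first-order axioms A1--A7 that hold in every $\qt(J)$. The two definitions agree: by \cite[Lemma 14]{Cou14}, every model of these axioms is $\qt(J)$ for some join-tree $J$.} It is \emph{regular}, or \emph{described} by a scheme, if $J$ can be chosen so.

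\item[(b)] The \emph{degree} of $x$ in $\qt(J)$ is the number of classes of the other nodes under the equivalence $x\notin\langle y,z\rangle$. These classes are the directions at $x$ in $J$ together with, unless $x$ is the root, the complement of $\dn\{x\}$. A quasi-tree is \emph{subcubic} if all degrees are at most~3.
\end{enumerate}
\end{defi}

\begin{lem}\label{L:qt}\leavevmode
\begin{enumerate}
\item The interpretation $\qt\circ\val$ is reversible on plain frames and on binary frames.
\item Every subcubic quasi-tree is $\qt(J')$ for some binary join-tree $J'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{L:join}, it suffices to recover the order of a nonempty join-tree $J$ from its paths. Take as parameters any singleton $\{r\}$ and the chain $L:=\{z\mid z\geq r\}$. We claim that
\[
x\leq y\quad\Longleftrightarrow\quad
\forall z\in L\ \exists z'\in L\ \bigl(z\in\langle r,z'\rangle\ \wedge\ y\in\langle x,z'\rangle\bigr).
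\]
For $z,z'\in L$, the condition $z\in\langle r,z'\rangle$ means $z\leq z'$. If $x\leq y$, take $z':=z\sqcup y$. Conversely, take $z:=r\sqcup x$. Then $z'\geq x$, so $y\in\langle x,z'\rangle=[x,z']$.

(2) Let the quasi-tree be $\qt(J)$. Take the frame of $J$ built in Lemma~\ref{L:join}, whose axis is a maximal chain. Reverse the order of the axis, and let $J'$ be the value of the new frame.

For a node $x$, let $x^*$ be the node where $x,\tp(x),\dots$ reaches the axis. If $x^*=y^*$, the path $\langle x,y\rangle$ does not involve the order of the axis. Otherwise it consists of $[x,x^*]$, $[y,y^*]$ and the part of the axis between $x^*$ and $y^*$. In both cases it is unchanged by the reversal, so $\qt(J')=\qt(J)$.

As degrees are at most 3, every node other than the root has at most two directions in $J'$. If $J'$ has a root, it is the least node of the original axis. It is then a leaf of $J$ by maximality, and has degree~1. Hence $J'$ is binary.
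\end{proof}

\begin{thm}[{\cite[Theorems 5.7 and 5.10]{Cou17}}]\label{T:qt}
For a quasi-tree $S$, three conditions are equivalent:
\begin{enumerate}
\item $S$ is regular;
\item some regular plain scheme describes $S$;
\item $S$ is \MSf-definable.
\end{enumerate}
If $S$ is subcubic, they are also equivalent to being described by a regular binary scheme, and to being MS-definable. Isomorphism of regular quasi-trees is decidable.
\end{thm}

\begin{proof}
By Lemmas \ref{L:join} and~\ref{L:qt}, Theorem~\ref{T:main} and Corollary~\ref{C:iso} apply to plain frames with $\alpha=\qt\circ\val$. If $S$ is subcubic, Theorem~\ref{T:main} also applies to binary frames. Condition~(3) is the same in both applications, so all the conditions are equivalent.
\end{proof}

\section{Conclusion}

The proof uses only two facts about a class of generalized trees: each member comes from a frame, and the frame can be recovered with set parameters. Theorem~\ref{T:main} applies to any other class with these properties. We have not treated the trees without joins of \cite{Cou22}, in which a line may be attached at a cut of another line instead of at a node.

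Rabin's theorem serves only to pass from a sentence to a regular term and to decide isomorphism. In the first of these uses, the sentence has a single countable model. We do not know whether this extra hypothesis allows an equally short argument without tree automata.

\end{document}
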